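\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Finitely presented residually finite groups without the $R_\infty$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented, residually finite, torsion free group which contains every finitely generated torsion free nilpotent group, and for which every positive integer is the Reidemeister number of an automorphism. Hence the conjecture of Fel'shtyn and Troitsky, that a finitely generated residually finite group without the $R_\infty$ property is virtually solvable, fails even for finitely presented groups.
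\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group $G$ gives an action of $G$ on itself, in which $z$ sends $x$ to $zx\varphi(z)^{-1}$. The orbits are the Reidemeister classes, or twisted conjugacy classes, of $\varphi$, and their number is the Reidemeister number $R(\varphi)$. Thus $R(\varphi)=1$ means that every element of $G$ has the form $z\varphi(z)^{-1}$.

\medskip

These numbers come from fixed point theory. The fixed point classes of a self map of a compact connected polyhedron are indexed by the Reidemeister classes of the induced map on the fundamental group, see \cite{J}. The groups which arise in this way are exactly the finitely presented ones.

\medskip

One says that $G$ has the $R_\infty$ property if $R(\varphi)=\infty$ for all of its automorphisms. Dekimpe and Gon\c{c}alves \cite{DG} proved that the free nilpotent group $N_{r,c}$ of rank $r>1$ and class $c$ has this property precisely when $c\geq 2r$, and that the non-abelian free solvable groups of finite rank have it. In contrast, they showed that the free group $F_\infty$ of countably infinite rank has automorphisms with any prescribed finite Reidemeister number. Fel'shtyn and Troitsky \cite{FT} conjectured that, among residually finite groups, finite generation rules out such behaviour.

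\medskip

{\bf Conjecture:} A finitely generated residually finite group either has the $R_\infty$ property or is virtually solvable.

\medskip

The conclusion is known for residually finite groups of finite upper rank \cite{Tr}, and when some automorphism of prime order has a finite Reidemeister number \cite{Ja}. We refer to \cite{DLS} and \cite{SV} for recent accounts of the conjecture and of the many families which support it.

\bigskip

We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$, so that
\[ [x,yz]=[x,y]\;{}^y[x,z] \quad\mbox{and}\quad [xy,z]={}^x[y,z]\;[x,z].\]
The group of upper unitriangular $m\times m$ integer matrices is $\UT_m(\Z)$, and $v_2$ is the $2$-adic valuation. If $I$ is a locally nilpotent ring (without unit), then $1+I$ is a locally nilpotent group. For a graded ring we write $I_{\geq d}$ for the sum of the components of degree at least $d$.

In this paper we show that the conjecture is false for the groups which matter in fixed point theory: the behaviour of $F_\infty$ occurs in a finitely presented group. The following is {\bf Theorem~\ref{main}}.

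\medskip

{\bf Theorem:} There is a finitely presented, residually finite, torsion free group $G$ such that
\begin{enumerate}
\item $G$ contains every finitely generated torsion free nilpotent group, and so is not virtually solvable;
\item for every positive integer $m$, some automorphism of $G$ has Reidemeister number $m$.
\end{enumerate}
The group $G$ is an extension of a locally nilpotent group by a free abelian group.

\medskip

Nearly all of the work goes into making finite presentability compatible with residual finiteness. The locally nilpotent subgroup resembles a group of infinite unitriangular matrices, as in McLain's example \cite{Mc}. The usual way to put such a group inside a finitely generated one is to adjoin a shift of the rows and columns, but this destroys residual finiteness. Instead we index the rows and columns by the successive square roots of $-1$, and use a finitely presented ring whose relations force this indexing.

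The method has several sources. Abels \cite{Ab} used diagonal matrices to present triangular groups finitely, and Krsti\'c and McCool \cite{KM} gave finite presentations of Steinberg groups over finitely presented rings. Commuting variables serve as counters in the residually finite solvable groups of \cite{KMS}. The preprint \cite{OA} builds a finitely presented residually finite torsion group from a graded algebra, and our levels play a role similar to the phases of long words used there. Apart from textbook facts, our proofs depend on only two outside results, from \cite{BS} and \cite{BHMS}. Both are stated where they are used.

\section{Presentations of unitriangular groups}

Groups of unitriangular matrices are presented by the Steinberg relations. We need to know that the relations between entries close to the diagonal suffice, also when the first few diagonals are missing. The proof is an induction in the spirit of \cite{KM}. We begin with the usual collection argument.

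\begin{lemma}\label{collect}
Let $I=I_1\oplus\cdots\oplus I_c$ be a graded ring which is the direct sum of additive subgroups $I_\alpha\subseteq I_{|\alpha|}$. Let $\pi:H\to 1+I$ and $X_\alpha:I_\alpha\to H$ be homomorphisms such that $\pi X_\alpha(a)=1+a$ and the images of the $X_\alpha$ generate $H$. Let $H_d$ be the subgroup generated by the images with $|\alpha|\geq d$. If $[X_\alpha(a),X_\beta(b)]\in H_{\max(|\alpha|,|\beta|)+1}$ for all $\alpha,\beta,a,b$, then $\pi$ is injective.
\end{lemma}

\begin{proof}
Each $H_d$ is normal and $H_d/H_{d+1}$ is abelian. So an element $g\in H_d$ is congruent modulo $H_{d+1}$ to a product $\prod_{|\alpha|=d}X_\alpha(a_\alpha)$, and then $\pi(g)\equiv 1+\sum a_\alpha$ modulo $I_{\geq d+1}$. Hence $\ker\pi\cap H_d\subseteq H_{d+1}$. As $H_1=H$ and $H_{c+1}=1$, we are done.
\end{proof}

Fix an integer $L\geq1$ and an interval $W\subseteq\Z$, finite or not. A \emph{root} is a pair $(i,j)$ of elements of $W$ with $j-i\geq L$. Its \emph{ends} are $i$ and $j$ and its \emph{length} is $j-i$. The roots $(i,j)$ and $(i',j')$ are \emph{unlinked} if $j\neq i'$ and $j'\neq i$. A \emph{triangular ring of step $L$} is a ring $M=\bigoplus M_{ij}$, with one summand for each root, such that
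\[ M_{iu}M_{uj}\subseteq M_{ij}\quad\mbox{and}\quad M_{ij}M_{i'j'}=0 \mbox{ for } j\neq i'.\]
Such a ring is locally nilpotent. We consider two conditions on it.
\begin{itemize}
\item[(M1)] $M_{iu}M_{uj}=M_{ij}$ for all roots $(i,u)$ and $(u,j)$.
\item[(M2)] Let $(i,u)$, $(u,u')$ and $(u',j)$ be roots and let $Z$ be an abelian group. Suppose that $f:M_{iu}\times M_{uj}\to Z$ and $f':M_{iu'}\times M_{u'j}\to Z$ are biadditive, with $f(a,bc)=f'(ab,c)$ for all $a\in M_{iu}$, $b\in M_{uu'}$, $c\in M_{u'j}$. Then there is an additive map $g:M_{ij}\to Z$ with $f(a,b)=g(ab)$ for all $a\in M_{iu}$, $b\in M_{uj}$.
\end{itemize}
A \emph{$d$-system} in a group $H$ is a family of maps $X:M_{ij}\to H$, one for each root of length at most $d$, such that
\begin{itemize}
\item[(X1)] $X(a+a')=X(a)X(a')$ for $a,a'\in M_{ij}$;
\item[(X2)] $[X(a),X(b)]=1$ if $a$ and $b$ belong to unlinked roots;
\item[(X3)] $[X(a),X(b)]=X(ab)$ if $a\in M_{iu}$, $b\in M_{uj}$ and $j-i\leq d$.
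\end{itemize}
The maps $a\mapsto 1+a$ satisfy these relations for every $d$. In particular, if (M1) holds, then $1+M$ is generated by the $1+M_{ij}$ with $j-i<2L$.

\begin{proposition}\label{system}
Let $M$ be a triangular ring of step $L$ satisfying (M1) and (M2). For every $(4L-1)$-system $X$ in a group $H$ there is a homomorphism $1+M\to H$ sending $1+a$ to $X(a)$ whenever $X(a)$ is defined.
\end{proposition}

\begin{proof}
We first extend a $d$-system with $d\geq 4L-1$ to a $(d+1)$-system. Fix a root $(i,j)$ of length $d+1$, and call $u$ a \emph{cut} if $i+L\leq u\leq j-L$. The extreme cuts $i+L$ and $j-L$ are at least $2L$ apart. So there are at least three cuts, and each cut is at distance at least $L$ from an extreme one. For a cut $u$ put
\[ c_u(a,b)=[X(a),X(b)]\qquad (a\in M_{iu},\ b\in M_{uj}),\]
and let $Z_u$ be the subgroup generated by these elements. By (X2),
\begin{equation}\label{commute}
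\parbox{0.8\textwidth}{$Z_u$ commutes with $X(M_\beta)$ if $\beta$ has length at most $d$, is unlinked with $(i,j)$ and does not have $u$ as an end.}
\end{equation}

Let $u$ and $u'\geq u+L$ be cuts and let $a\in M_{iu}$, $b\in M_{uu'}$, $c\in M_{u'j}$. Put $x=X(a)$, $y=X(b)$, $z=X(c)$, $p=[x,y]=X(ab)$ and $q=[y,z]=X(bc)$. By (X2), $x$ commutes with $z$, and $q$ commutes with $p$ and $z$. Hence ${}^xq=[py,z]=q[p,z]$, so that $[x,q]=[p,z]$. That is,
\begin{equation}\label{assoc}
c_u(a,bc)=c_{u'}(ab,c).
\end{equation}
By (\ref{commute}), $Z_{u'}$ commutes with $X(M_{uj})$. The identity $c_u(a,b+b')=c_u(a,b)\;{}^{X(b)}c_u(a,b')$, together with (M1) and (\ref{assoc}), now gives $Z_u\subseteq Z_{u'}$. The reverse inclusion is proved symmetrically. It follows that all the $Z_u$ are equal to one group $Z$.

Any root has a cut of $(i,j)$ outside its two ends. So by (\ref{commute}), $Z$ commutes with $X(M_\beta)$ for every $\beta$ of length at most $d$ which is unlinked with $(i,j)$. This includes $\beta=(i,u)$ and $\beta=(u,j)$, so $Z$ is abelian and each $c_u$ is biadditive. Applying (M2) to the extreme cuts, we obtain an additive map $X:M_{ij}\to Z$ with $X(ab)=c_{i+L}(a,b)$. By (\ref{assoc}), (M1) and biadditivity, the formula $X(ab)=c_u(a,b)$ passes from any cut to every cut at distance at least $L$ from it. Hence it holds for all cuts.

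Do this for each root of length $d+1$. It only remains to check (X2) for two unlinked roots $(i,j)$ and $(i',j')$ of length $d+1$. Choose a cut $u'$ of $(i',j')$ different from $i$ and $j$. Then $(i',u')$ and $(u',j')$ are unlinked with $(i,j)$, so $X(M_{ij})$ commutes with $X(M_{i'u'})$ and $X(M_{u'j'})$, and therefore with $X(M_{i'j'})$.

By induction we get maps $X$ on all roots which satisfy (X1)--(X3). Let $S$ be the group presented by these relations. The natural map $S\to 1+M$ is onto. By Lemma~\ref{collect} it is injective on the subgroup generated by the roots in any finite subinterval of $W$. So $S\cong 1+M$, and the proposition follows.
\end{proof}

\section{A graded ring with infinitely many levels}

The ring in this section is built from paths in an oriented cycle, with a variable $\lambda$ at each vertex. Every ninth edge replaces $\lambda$ by a square root, and the relations force $\lambda$ to be a root of unity of even order. A long path therefore has a definite place in the tower of square roots of $-1$, to which it never returns.

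\medskip

Let $k=\Z[1/2]$ and $h(\lambda)=\lambda\prod_{e=1}^{64}(1-\lambda^e)$. Put
\[ K=k[\lambda,h(\lambda)^{-1}],\qquad K'=K[h(\lambda^2)^{-1}],\qquad A=K'[y],\]
and let $\tau$ be the automorphism of $A$ over $K'$ with $\tau(y)=\lambda^{64}y$. For $i\in \Z$, let $A_i=A$ if $i\equiv 1,\ldots,6 \pmod 9$ and $A_i=K$ otherwise. We define an $(A_i,A_{i+1})$-bimodule $V_i$ according to the residue of $i$ modulo $9$.
\begin{itemize}
\item For $i\equiv0$, $V_i=A$, where $f(\lambda)\in K$ acts on the left as multiplication by $f(\lambda^2)$.
\item For $i\equiv3$, $V_i=Ab\oplus Ab'$, with $bf=fb$ and $b'f=\tau(f)b'$ for $f\in A$. It is free on $b,b'$ on either side.
\item For $i\equiv6$, $V_i=A$, where $K$ acts on the right through the inclusion $K\subseteq A$.
\item Otherwise $A_i=A_{i+1}$ and $V_i=A_i$. We call these edges \emph{plain}.
\end{itemize}
Put $F_{ii}=A_i$ and $F_{ij}=V_i\otimes_{A_{i+1}}\cdots\otimes_{A_{j-1}}V_{j-1}$ for $i<j$. We identify $F_{i+126,j+126}$ with $F_{ij}$, so our cycle has $126=9\cdot14$ vertices. The tensor ring of the cycle is
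\[ F=\bigoplus_{0\leq i<126}\ \bigoplus_{j\geq i}F_{ij}.\]
Its product is concatenation, and $F_{ij}F_{i'j'}=0$ unless $j\equiv i'\pmod{126}$. Both $F_{9t,9t+4}$ and $F_{9t+3,9t+7}$ are naturally identified with $V_3$. Let $I$ be the ideal generated by the elements
\[ b+b'\in F_{9t,9t+4}\quad\mbox{and}\quad b-b'\in F_{9t+3,9t+7}\qquad(0\leq t<14),\]
and let $\Lambda=F/I$. We write $I_{ij}$ and $\Lambda_{ij}$ for the components, and grade $\Lambda$ by the length $j-i$. There is a second grading, the $y$-degree, in which $y$ has degree $1$ and $K'$, $b$, $b'$ have degree $0$.

The elements $\lambda\in A_i$ together form an element $\lambda\in\Lambda_0$, and we regard $\Lambda$ as a $k[\lambda]$-module by \emph{right} multiplication. With $\ell(i)=\lceil i/9\rceil$ we have
\begin{equation}\label{twist}
\lambda a=a\lambda^{2^{\ell(j)-\ell(i)}}\qquad\mbox{for }a\in F_{ij}.
\end{equation}
We will use the following equalities of ideals of $k[\lambda]$, where $\nu,\nu',e$ are positive integers:
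\begin{align}
(1+\lambda^\nu,1+\lambda^{\nu'})&=(1+\lambda^{\gcd(\nu,\nu')}) &&\mbox{if } v_2(\nu)=v_2(\nu'),\label{gcd}\\
(1+\lambda^\nu,1-\lambda^e)&=(1)&&\mbox{if } v_2(e)\leq v_2(\nu),\label{comax1}\\
(1+\lambda^\nu,1+\lambda^{\nu'})&=(1)&&\mbox{if } v_2(\nu')< v_2(\nu).\label{comax2}
\end{align}
The first is Euclid's algorithm applied to powers of $-\lambda^{\gcd(\nu,\nu')}$. For the second, the least common multiple of $e$ and $\nu$ is an odd multiple of $\nu$, so $1=-1$ in the quotient ring. The third follows from the second with $e=2\nu'$.

\begin{lemma}\label{structure}
Each $\Lambda_{ij}$ is a direct sum of $k[\lambda]$-modules of the form
\[ k[\lambda,g^{-1}]\quad\mbox{or}\quad k[\lambda,g^{-1}]/(1+\lambda^\nu)\qquad(g\in k[\lambda],\ \nu>0).\]
These summands are homogeneous for the $y$-degree, with finitely many in each degree. If $j-i\geq15$, then all summands are of the second form, with $v_2(\nu)\geq \ell(j)-\ell(i)+5$.
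\end{lemma}

\begin{proof}
The case $i=j$ is clear. No defining relation has a multiple of $9$ as an interior vertex. So, cutting $[i,j]$ at the multiples of $9$, we can write $\Lambda_{ij}$ as a tensor product over $K$ of pieces $\Lambda_{i'j'}$ with $0\leq i'<j'\leq 9$. There are three kinds of pieces.

If $i'\geq7$, the piece is $K$. If $i'=0$ and $j'\geq7$, the piece is
\[ C=V_3/\big((b+b')A+A(b-b')\big).\]
Identifying $V_3/A(b-b')$ with $A$, the element $(b+b')f$ becomes $f+\tau(f)$. Hence
\[ C\cong\bigoplus_{m\geq1}C_m,\qquad C_m=K'/(1+\lambda^{64m}),\]
where $C_m$ has $y$-degree $m$. There is no term with $m=0$, since $2$ is invertible. In the remaining cases the piece is $A$, $V_3$, $V_3/(b+b')A$ or $V_3/A(b-b')$. As a graded $K'$-module it is then $A$ or $A^2$.

Every piece after the first starts at $0$. So it is a direct sum of copies of rings $D=K'$ or $D=C_m$, on which $K$ acts from the left through $\lambda\mapsto\lambda^2$. For such a $D$ we have
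\begin{equation}\label{tensor}
\big(K[g^{-1}]/(f_1,\ldots,f_p)\big)\otimes_K D= D[g(\lambda^2)^{-1}]/\big(f_1(\lambda^2),\ldots,f_p(\lambda^2)\big).
\end{equation}
By induction, $\Lambda_{ij}$ is a direct sum of rings $k[\lambda,g^{-1}]/(1+\lambda^{\nu_1},\ldots,1+\lambda^{\nu_p})$, finitely many in each $y$-degree. There is one exponent for each interval $[9t,9t+7]\subseteq[i,j]$, and it has the form $64m\cdot2^{\ell(j)-t-1}$. By (\ref{gcd}) and (\ref{comax2}), when $p\geq 1$ such a summand is either zero or is defined by a single polynomial $1+\lambda^\nu$, with $v_2(\nu)=v_2(\nu_1)=\cdots=v_2(\nu_p)$. If $j-i\geq15$, then the interval with $t=\ell(i)$ lies in $[i,j]$, which gives the last claim.
\end{proof}

\begin{lemma}\label{rf}
The ring $\Lambda$ is residually finite, and its additive group is torsion free.
\end{lemma}

\begin{proof}
The summands in Lemma~\ref{structure} are localizations of free $k$-modules, so they are torsion free.

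Let $0\neq a\in\Lambda$. Grade $\Lambda$ by the sum of the length and the $y$-degree, and let $Y$ be a quotient of $\Lambda$ by all components of large degree, chosen so that $a$ survives. Then $Y$ is a $(\Lambda,k[\lambda])$-bimodule and is a finite direct sum of rings as in Lemma~\ref{structure}. Choose a summand $D$ in which $a$ has a non-zero component. As $D$ is a finitely generated commutative ring, it has an ideal of finite index which avoids this component. Let $\mathfrak a$ be the preimage of this ideal in $k[\lambda]$. The left $\Lambda$-module $Y/Y\mathfrak a$ is a finite sum of localizations of finite rings, so it is finite, and $a\cdot1\neq0$ in it. Its annihilator is an ideal of finite index which does not contain $a$.
\end{proof}

For $j-i\geq15$ and $s\in\Z$, the \emph{level} $s$ part of $\Lambda_{ij}$ is
\[ \Lambda_{ij}(s)=\{a\in\Lambda_{ij}\mid a(1+\lambda^\nu)=0\mbox{ for some $\nu$ with }v_2(\nu)=\ell(j)+s\}.\]
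By Lemma~\ref{structure} and (\ref{comax2}) it is the sum of the summands with that value of $v_2(\nu)$, so $\Lambda_{ij}=\bigoplus_s\Lambda_{ij}(s)$. The notation depends on the integers $i,j$ themselves:
\begin{equation}\label{shift}
\Lambda_{i+126,j+126}(s)=\Lambda_{ij}(s+14).
\end{equation}

\begin{lemma}\label{levels}
For $0\leq s<14$ let $M^s=\bigoplus\Lambda_{ij}(s)$, where the sum is over all $i,j\in\Z$ with $j-i\geq15$. Then $M^s$ is a triangular ring of step $15$, and $\Lambda_{\geq15}$ is the direct product of the rings $M^0,\ldots,M^{13}$.
\end{lemma}

\begin{proof}
By (\ref{shift}), each level of each component of $\Lambda_{\geq15}$ occurs exactly once in $M^0\oplus\cdots\oplus M^{13}$. Clearly $\Lambda_{iu}\Lambda_{uj}(s)\subseteq\Lambda_{ij}(s)$, and (\ref{twist}) gives $\Lambda_{iu}(s)\Lambda_{uj}\subseteq\Lambda_{ij}(s)$. So $\Lambda_{iu}(s)\Lambda_{uj}(s')=0$ for $s\neq s'$. Now suppose that $\Lambda_{ij}(s)\Lambda_{i'j'}(s')\neq0$ with $0\leq s,s'<14$. Then $i'=j+126t$ for some $t$, and $s=s'+14t$ by (\ref{shift}). Hence $i'=j$ and $s=s'$.
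\end{proof}

It follows that $\Lambda_{\geq1}$ is locally nilpotent. The next lemma shows that it is far from nilpotent.

\begin{lemma}\label{big}
For every $m\geq 1$, the group $1+\Lambda_{\geq1}$ contains $\UT_{m+1}(\Z)$.
\end{lemma}

\begin{proof}
For $1\leq t\leq m$, let $a_t\in\Lambda_{9t-9,9t}=C$ be the unit element of $C_{2^t}$. By (\ref{twist}), $a_ta_{t'}$ is annihilated by both $1+\lambda^{2^{t+7}}$ and $1+\lambda^{2^{t'+6}}$. So it is zero unless $t'=t+1$. Therefore $E_{t,t+1}\mapsto a_t$ defines a homomorphism from the ring of strictly upper triangular integer matrices of size $m+1$ to $\Lambda_{\geq1}$.

By (\ref{tensor}), $a_1\cdots a_m$ is the unit element of the summand
\[ k[\lambda,g^{-1}]/(1+\lambda^{2^{m+6}}),\qquad g=h(\lambda)h(\lambda^2)\cdots h(\lambda^{2^m}),\]
of $\Lambda_{0,9m}$. This ring maps to $\C$ by sending $\lambda$ to a root of unity $\zeta$ of order $2^{m+7}$. Indeed, $\zeta,\zeta^2,\ldots,\zeta^{2^m}$ all have order at least $128$, so $g(\zeta)\neq0$. Hence $a_1\cdots a_m$ has infinite additive order. Every non-zero ideal of the matrix ring contains a non-zero multiple of $E_{1,m+1}$, so our homomorphism is injective.
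\end{proof}

Right multiplication by $\lambda$ is a bimodule automorphism of each $V_i$. Together with the identity on $F_0$, these maps define an automorphism of $F$. By (\ref{twist}), it acts on $F_{ij}$ as right multiplication by $\lambda^e$, where
\[ e=e(i,j)=\sum_{i<u\leq j}2^{\ell(j)-\ell(u)}.\]
So it preserves $I$ and induces an automorphism $\psi$ of $\Lambda$.

\begin{lemma}\label{psi}
The map $1-\psi$ is bijective on each $\Lambda_{ij}$ with $i<j$, and on each $\Lambda_{ij}(s)$.
\end{lemma}

\begin{proof}
Put $d=\ell(j)-\ell(i)$. If $j-i\leq14$, then $d\leq2$ and $1\leq e\leq56$, so $1-\lambda^e$ is a unit of $A_j$. If $j-i\geq15$, then $1\leq e\leq9(2^{d+1}-1)<2^{d+5}$. By Lemma~\ref{structure} and (\ref{comax1}), $1-\lambda^e$ is invertible on every summand of $\Lambda_{ij}$.
\end{proof}

\section{A finitely presented group which is locally nilpotent by abelian}

We now adjoin an abelian group of diagonal matrices, as in \cite{Ab}. For this we want the vertex rings to be generated by pairs of units $x,1+x$, which is the device of Baumslag \cite{Ba} for finitely presenting metabelian groups. We achieve this by passing to matrices.

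Choose $r$ so that both $A$ and $K$ are generated as rings by $r$ elements. For generators $z_1,\ldots,z_r$ of $A_i$, put
\[ \widetilde A_i=A_i[x_1,\ldots,x_r]/\big(x_p(1+x_p)(z_p+x_p)-1\mid 1\leq p\leq r\big).\]
The elements $x_p$ and $1+x_p$ are units, and $z_p=x_p^{-1}(1+x_p)^{-1}-x_p$. Let $T_i$ be free abelian on $\theta_1,\theta_1',\ldots,\theta_r,\theta_r'$. Then $\theta_p\mapsto x_p$, $\theta_p'\mapsto1+x_p$ defines a surjection $\Z T_i\to\widetilde A_i$. The ring $\widetilde A_i$ is free of rank $n=3^r$ over $A_i$, so we can view it as a subring of $\Mat_n(A_i)$ which contains the scalar matrices.

Write $\ov Y=\Mat_n(Y)$ for an additive subgroup $Y$ of $F$ or $\Lambda$. The group $T=\prod_{i\in\Z/126}T_i$ maps to $\GL_n(\Lambda_0)$, and so acts on $\ov F$ and $\ov\Lambda$ by conjugation. If $0<j-i<126$, then on $\ov F_{ij}$ the factor $T_i$ acts by left multiplication, $T_j$ acts by inverse right multiplication, and the other factors act trivially. If $F_{ij}$ is finitely generated over $A_v$, for $v=i$ or $v=j$, then $\ov F_{ij}$ is a finitely generated $T_v$-module. We define
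\[ J=\ov\Lambda_{\geq1},\qquad U=1+J,\qquad B=U\rtimes T.\]
By Lemma~\ref{levels}, the ring $J$ and the group $U$ are locally nilpotent. The aim of this section is to show that $B$ is finitely presented.

\begin{lemma}\label{tame}
If $Y$ is a finitely generated $\widetilde A_v$-module, then $Y\rtimes T_v$ is finitely presented.
\end{lemma}

\begin{proof}
By Bieri and Strebel \cite[Theorem A]{BS}, it suffices to show the following: for every non-zero homomorphism $\chi:T_v\to\R$, the module $Y$ is finitely generated over one of the monoids $\{\chi\geq0\}$ and $\{\chi\leq0\}$. For some $p$, the numbers $0,\chi(\theta_p),\chi(\theta_p')$ are not all equal. Replacing $\chi$ by $-\chi$ if necessary, we may assume that their minimum is attained only once. Divide the relation $1+\theta_p-\theta_p'=0$ by the corresponding term. This shows that $1$ acts on $Y$ as an integer combination of two group elements with $\chi>0$. By iterating, every element of $T_v$ acts as an integer combination of elements with $\chi\geq0$, as required.
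\end{proof}

A \emph{window} is an interval $W$ consisting of $126$ consecutive integers, considered up to translation by $126$. Let $\ov F[W]$ and $\ov\Lambda[W]$ be the sums of the $\ov F_{ij}$ and of the $\ov\Lambda_{ij}$ with $i<j$ in $W$. They are triangular rings of step $1$.

\begin{lemma}\label{conditions}
The rings $\ov F[W]$, of step $1$, and $\ov{M^s}$, of step $15$, satisfy (M1) and (M2).
\end{lemma}

\begin{proof}
Condition (M1) is clear for $\ov F[W]$. For $\ov{M^s}$, take the level $s$ part of the equality $\ov\Lambda_{iu}\ov\Lambda_{uj}=\ov\Lambda_{ij}$.

We have $\ov F_{ij}=\ov V_i\otimes_{\ov A_{i+1}}\cdots\otimes_{\ov A_{j-1}}\ov V_{j-1}$. So $\ov F_{ij}$ is a quotient of $\ov V_i\otimes_\Z\cdots\otimes_\Z\ov V_{j-1}$ by relations, each of which involves two consecutive factors and is tensored with arbitrary elements of the other factors. The same is true of $\ov\Lambda_{ij}$, with at most four consecutive factors. Given $f$ and $f'$ as in (M2), for $\ov F$ or $\ov\Lambda$, consider the multiadditive map
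\[ (a_i,\ldots,a_{j-1})\mapsto f(a_i\cdots a_{u-1},\,a_u\cdots a_{j-1})=f'(a_i\cdots a_{u'-1},\,a_{u'}\cdots a_{j-1}).\]
It respects each relation whose factors lie on one side of $u$, and each relation whose factors lie on one side of $u'$. For $\ov F$ these are all the relations, and the same holds for $\ov\Lambda$ when $u'-u\geq3$. In both cases we obtain the map $g$. For $\ov{M^s}$, first extend $f$ and $f'$ to $\ov\Lambda$ by composing with the projections onto level $s$. These projections are multiplicative on components of length at least $15$, so the previous case applies.
\end{proof}

\begin{proposition}\label{window}
For each window $W$, the subgroup $B_W=(1+\ov\Lambda[W])\rtimes T$ of $B$ is finitely presented.
\end{proposition}

\begin{proof}
We first treat $\Pi=(1+\ov F[W])\rtimes T$. By Proposition~\ref{system} and Lemma~\ref{conditions}, $\Pi$ is presented by $T$ and the elements $X(a)$ of a $3$-system, subject to the relations of $T$, the relations $\theta X(a)\theta^{-1}=X({}^\theta a)$, and (X1)--(X3). Indeed, the proposition gives a homomorphism from $1+\ov F[W]$ to the group with this presentation. It is $T$-equivariant, as one checks on generators, so it yields an inverse of the natural map onto $\Pi$.

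A root $\alpha$ of length at most $3$ contains at most one edge which is not plain. By the definition of the $V_i$, it therefore has an end $v(\alpha)$ such that $\ov F_\alpha$ is finitely generated over $T_{v(\alpha)}$. If all its edges are plain, then both ends have this property. By Lemma~\ref{tame}, each $\ov F_\alpha\rtimes T$ is finitely presented, and so is their amalgam over $T$. The group $\Pi$ is the quotient of this amalgam by (X2), for distinct roots, and (X3). We show that finitely many of these relations suffice, using the following observation.

\smallskip

$(\ast)$ Let $v$ be an end of $\alpha$ but not of $\beta$, and let $\ov F_\alpha$ be finitely generated over $T_v$. Let $E\subseteq\ov F_\alpha\times\ov F_\beta$ be $T$-invariant and closed under sums and differences in each variable separately. If $E$ contains all pairs $(a_p,b_q)$, where the $a_p$ generate $\ov F_\alpha$ over $T_v$ and the $b_q$ generate $\ov F_\beta$ over $T$, then $E=\ov F_\alpha\times\ov F_\beta$.

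\smallskip

To see this, note that $T_v$ fixes $b_q$, so $E$ contains $\ov F_\alpha\times\{b_q\}$. Then apply $T$ and add.

Let $\alpha\neq\beta$ be unlinked. If $v(\alpha)\neq v(\beta)$, then either $v(\alpha)$ is not an end of $\beta$ or $v(\beta)$ is not an end of $\alpha$. We apply $(\ast)$ to the set of pairs for which $X(a)$ and $X(b)$ commute, and see that finitely many relations imply (X2) for $\alpha$ and $\beta$. If $v(\alpha)=v(\beta)=v$, then $v$ is the first end of both roots or the last end of both. So $\ov F_\alpha\oplus\ov F_\beta$ is a finitely generated $\widetilde A_v$-module, with $T_v$ acting directly or through inversion. By Lemma~\ref{tame}, $(\ov F_\alpha\oplus\ov F_\beta)\rtimes T$ is finitely presented. Again finitely many of the relations (X2) for $\alpha$ and $\beta$ imply all of them.

Once (X2) holds, the set of pairs in $\ov F_{iu}\times\ov F_{uj}$ which satisfy (X3) is closed under sums and differences in each variable. As $j-i\leq3$, one of the two roots has only plain edges. So $(\ast)$ applies with $v=i$ or $v=j$. Hence $\Pi$ is finitely presented.

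Finally, the kernel of $\Pi\to B_W$ is generated by the groups $1+\ov I_{ij}$. Let $\alpha$ run over the roots $(9t,9t+4)$ and $(9t+3,9t+7)$ in $W$. Each $\ov I_{ij}$ is spanned by products $a\rho a'$ with $\rho\in\ov I_\alpha$, where $a$ and $a'$ belong to roots or are absent. By (X3), the kernel is the normal closure of the groups $1+\ov I_\alpha$. Since $I_\alpha$ is $(b+b')A$ or $A(b-b')$, each $\ov I_\alpha$ is a finitely generated $T$-module. So the kernel is the normal closure of a finite set.
\end{proof}

\begin{theorem}\label{fp}
The group $B$ is finitely presented.
\end{theorem}

\begin{proof}
Let $\Gamma$ be obtained from the free product of the $126$ groups $B_W$ by identifying all copies of $T$ and, for each edge of the cycle, all copies of $1+\ov\Lambda_{i,i+1}$. Each $\ov\Lambda_{i,i+1}$ is a finitely generated $T$-module, so finitely many identifications suffice and $\Gamma$ is finitely presented. We show that the natural map $\pi:\Gamma\to B$ is an isomorphism.

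For $a\in\ov\Lambda_{ij}$ with $0<j-i<126$, let $X(a)\in\Gamma$ be the image of $1+a\in B_W$, where $W$ is a window containing $[i,j]$. This does not depend on $W$, because $1+a$ lies in the subgroup generated by the edge groups along $[i,j]$. The group $\Gamma$ is generated by $T$ and the $X(a)$ with $a$ of length $1$. Two arcs of the cycle whose lengths add up to less than $126$ miss a common edge, so they lie in a common window. Therefore:

\smallskip

$(\ast\ast)$ If the lengths of $a$ and $b$ add up to less than $126$, then $[X(a),X(b)]$ equals $X(ab)$ if $ab\neq0$, equals $X(ba)^{-1}$ if $ba\neq0$, and equals $1$ if $ab=ba=0$.

\smallskip

We have $4\cdot15-1=59$ and $2\cdot59<126$. So, by $(\ast\ast)$ and Lemma~\ref{levels}, $X$ restricts to a $59$-system for each of the rings $\ov{M^s}$, and the systems for different $s$ commute with each other. Proposition~\ref{system} and Lemma~\ref{conditions} now give a homomorphism
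\[ \sigma:1+J_{\geq15}=\prod_{s=0}^{13}(1+\ov{M^s})\longrightarrow\Gamma.\]
The composition $\pi\sigma$ is the identity on generators, and hence everywhere. Let $H$ be the image of $\sigma$. Then $\pi$ maps $H$ isomorphically onto $1+J_{\geq15}$.

The group $H$ contains every $X(a)$ of length between $15$ and $59$, and it is generated by those of length between $15$ and $29$. So $T$ normalizes $H$, and by $(\ast\ast)$ so does each $X(b)$ of length $1$. Hence $H$ is normal in $\Gamma$.

Let $\Gamma_1$ be generated by $H$ and the $X(a)$ of length at most $14$. Then $\Gamma=\Gamma_1\rtimes T$ and $\ker\pi\subseteq\Gamma_1$. By $(\ast\ast)$, Lemma~\ref{collect} applies to the surjection
\[ \Gamma_1/H\longrightarrow 1+J/J_{\geq15},\]
which is therefore an isomorphism. Thus $\pi$ is bijective.
\end{proof}

\section{Automorphisms with a finite Reidemeister number}

Applying $\psi$ to the entries of matrices gives an automorphism of $U$. It commutes with the action of $T$, because $\psi$ is the identity on $\Lambda_0$. So it extends to an automorphism $\psi$ of $B$ which fixes $T$ pointwise. We will use the following standard fact several times.

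\begin{lemma}\label{extension}
Let $\varphi$ be an automorphism of a group $G$ and let $H$ be a normal subgroup with $\varphi(H)=H$. If the induced automorphisms of $H$ and $G/H$ both have Reidemeister number $1$, then $R(\varphi)=1$.
\end{lemma}

\begin{proof}
Every element of $G$ is twisted conjugate to an element of $H$, which in turn is twisted conjugate to $1$.
\end{proof}

\begin{proposition}\label{uniform}
The restriction of $\psi$ to $U$ has Reidemeister number $1$.
\end{proposition}

\begin{proof}
Let $Y=Y_1\oplus\cdots\oplus Y_c$ be a graded ring with a graded automorphism $\psi$ such that $1-\psi$ is onto on each $Y_d$. The quotients $(1+Y_{\geq d})/(1+Y_{\geq d+1})$ are isomorphic to $Y_d$, so Lemma~\ref{extension} shows that $\psi$ has Reidemeister number $1$ on $1+Y$.

By Lemma~\ref{psi}, this applies to $Y=J/J_{\geq15}$. It also applies to the subring of $J_{\geq15}$ spanned by the $\ov{\Lambda_{ij}(s)}$ with $0\leq s<14$ and $i,j$ in a given finite interval. These subrings exhaust $J_{\geq15}$, so $\psi$ has Reidemeister number $1$ on $1+J_{\geq15}$. Now use Lemma~\ref{extension} once more.
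\end{proof}

On $B$ itself $\psi$ has infinitely many Reidemeister classes, because it is trivial on $T$. To remove this obstruction we combine $\psi$ with a cyclic permutation of several copies of $B$. A similar combination of a permutation and a scalar occurs for lamplighter groups in \cite{GW}. Finite presentability is preserved thanks to the following result of Bridson, Howie, Miller and Short \cite[Theorem A]{BHMS}: \emph{a subgroup of a direct product $B_1\times\cdots\times B_q$ of finitely presented groups is finitely presented if its projection to each $B_i\times B_j$, $i\neq j$, has finite index.}

\begin{theorem}\label{main}
There is a finitely presented, residually finite, torsion free group $G$ such that
\begin{enumerate}
\item $G$ contains every finitely generated torsion free nilpotent group, and so is not virtually solvable;
\item for every positive integer $m$, some automorphism of $G$ has Reidemeister number $m$.
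\end{enumerate}
The group $G$ is an extension of a locally nilpotent group by a free abelian group.
\end{theorem}

\begin{proof}
Let $\kappa(\theta_1,\ldots,\theta_{15})=(\theta_{15},\theta_1,\ldots,\theta_{14})$ be the cyclic shift of $T^{15}$, and let $\Phi$ be the $15$th cyclotomic polynomial. Put
\[ S=\ker\Phi(\kappa)\leq T^{15},\qquad G_1=U^{15}\rtimes S\leq B^{15},\qquad G=G_1\times\Z^2.\]
The last claim of the theorem is then clear.

\smallskip

Let $\zeta$ be a primitive $15$th root of unity. For every $\theta\in T\otimes\C$, the space $S\otimes\C$ contains $(\zeta^i\theta)_i$ and $(\zeta^{-i}\theta)_i$. For $1\leq i<j\leq15$ the vectors $(\zeta^i,\zeta^j)$ and $(\zeta^{-i},\zeta^{-j})$ are independent, because $\zeta^{2(i-j)}\neq1$. So the projection of $S$ to any two coordinates has finite index in $T^2$, and that of $G_1$ has finite index in $B^2$. By Theorem~\ref{fp} and the result just quoted, $G_1$ is finitely presented, and so is $G$.

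\smallskip

The group $B$ embeds in $\GL_n(\Lambda)\times T$, by sending $u\theta$ to the pair consisting of its matrix and $\theta$. So $B$ is residually finite by Lemma~\ref{rf}. If $1\neq u\in U$ and $a$ is the lowest homogeneous component of $u-1$, then that of $u^q-1$ is $qa\neq0$, for every $q\geq1$. Thus $B$ is torsion free. Both properties pass to $G$.

\smallskip

By Lemma~\ref{big}, $G$ contains $\UT_m(\Z)$ for all $m$, and every finitely generated torsion free nilpotent group embeds in one of these \cite[Chapter 5]{Se}. A subgroup of finite index in $\UT_m(\Z)$ has the same derived length as $\UT_m(\Z)$, and these lengths are unbounded. This proves (1).

\smallskip

Define an automorphism of $B^{15}$ by
\[ \varphi(g_1,\ldots,g_{15})=(\psi(g_{15}),g_1,\ldots,g_{14}).\]
It induces $\kappa$ on $T^{15}$, so it restricts to an automorphism of $G_1$. Since $\Phi(1)=1$, the map $1-\kappa$ is invertible on $S$. Hence the automorphism induced on $G_1/U^{15}$ has Reidemeister number $1$. Now let $u=(u_1,\ldots,u_{15})\in U^{15}$. By Proposition~\ref{uniform} there is a $z\in U$ with $u_{15}\cdots u_1=z\psi(z)^{-1}$. Put $z_i=u_i\cdots u_1\psi(z)$. Then $z_{15}=z$, and
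\[ u=(z_1,\ldots,z_{15})\,\varphi(z_1,\ldots,z_{15})^{-1}.\]
By Lemma~\ref{extension}, $\varphi$ has Reidemeister number $1$ on $G_1$.

Finally, let $D\in\GL_2(\Z)$ be the companion matrix of $x^2+mx-1$. The automorphism $\varphi\times D$ of $G$ has Reidemeister number $|\det(1-D)|=m$. This proves (2).
\end{proof}

\begin{remark}
The same proofs work with $k=\F_p$, for any odd prime $p$, if we omit the claims about torsion and replace $\C$ by the algebraic closure of $\F_p$ in Lemma~\ref{big}. The resulting group is finitely presented and residually finite, and satisfies (2). It is an extension of a locally finite $p$-group by a free abelian group, and it contains every finite $p$-group.
\end{remark}

\begin{remark}
Our groups are elementary amenable. So Theorem~\ref{main} says nothing about the weaker form of the conjecture, recalled in \cite{DLS,SV}, which concerns only non-amenable groups. We do not know whether a non-amenable finitely presented residually finite group can have an automorphism with a finite Reidemeister number.
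\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} H.~Abels, \emph{An example of a finitely presented solvable group}, in: Homological Group Theory, London Math. Soc. Lecture Note Ser. 36, 1979, 205--211.

\bibitem{Ba} G.~Baumslag, \emph{Subgroups of finitely presented metabelian groups}, J. Austral. Math. Soc. 16 (1973), 98--110.

\bibitem{BS} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{BHMS} M.~R.~Bridson, J.~Howie, C.~F.~Miller~III and H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. 135 (2013), 891--920.

\bibitem{DG} K.~Dekimpe and D.~Gon\c{c}alves, \emph{The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups}, Bull. London Math. Soc. 46 (2014), 737--746.

\bibitem{DLS} K.~Dekimpe, P.~M.~Lins de Araujo and Y.~Santos Rego, \emph{Cohomological and quasi-isometric diversity of groups with property $R_\infty$}, arXiv:2602.17411.

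\bibitem{FT} A.~Fel'shtyn and E.~Troitsky, \emph{Aspects of the property $R_\infty$}, J. Group Theory 18 (2015), 1021--1034.

\bibitem{GW} D.~Gon\c{c}alves and P.~Wong, \emph{Twisted conjugacy classes in wreath products}, Internat. J. Algebra Comput. 16 (2006), 875--886.

\bibitem{Ja} E.~Jabara, \emph{Automorphisms with finite Reidemeister number in residually finite groups}, J. Algebra 320 (2008), 3671--3679.

\bibitem{J} B.~Jiang, \emph{Lectures on Nielsen Fixed Point Theory}, Contemp. Math. 14, Amer. Math. Soc., 1983.

\bibitem{KMS} O.~Kharlampovich, A.~Myasnikov and M.~Sapir, \emph{Algorithmically complex residually finite groups}, Bull. Math. Sci. 7 (2017), 309--352.

\bibitem{KM} S.~Krsti\'c and J.~McCool, \emph{Presenting $\GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra 141 (1999), 175--183.

\bibitem{Mc} D.~H.~McLain, \emph{A characteristically-simple group}, Proc. Cambridge Philos. Soc. 50 (1954), 641--642.

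\bibitem{OA} OpenAI, \emph{An infinite finitely presented residually finite $2$-group}, preprint, October 2026, github.com/openai/math.

\bibitem{Se} D.~Segal, \emph{Polycyclic Groups}, Cambridge Tracts in Math. 82, Cambridge Univ. Press, 1983.

\bibitem{SV} I.~Soroko and N.~Vaskou, \emph{Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups}, arXiv:2604.27526.

\bibitem{Tr} E.~Troitsky, \emph{Twisted conjugacy in residually finite groups of finite Pr\"ufer rank}, J. Group Theory 28 (2025); arXiv:2210.00591.

\end{thebibliography}

\end{document}
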